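\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm,a4paper]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\p}{\partial}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Whitham equation]{Well-posedness of the Whitham and related equations in $H^{3/2}$ and below}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q53. Secondary 35A01, 76B15}
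\keywords{Whitham equation, fractional KdV equation, local well-posedness, normal form, Strichartz estimate}

\begin{abstract}
We show that the Whitham equation is locally well-posed in $H^s$ for $s>7/6$, on the line and on the torus. The solutions are the unique limits of smooth solutions, and they are unconditionally unique for $s>17/12$. The known range was $s>3/2$, and ill-posedness had been expected in $H^{3/2}$ (\cite{KLPS}). We also go below $H^{3/2}$ for every fractional KdV equation with exponent $-1<\alpha<0$.
\end{abstract}
\maketitle

\section{Introduction}

This paper asks whether the very weak dispersion of the Whitham equation allows one to solve the Cauchy problem for rougher data than for the Burgers equation. We show that it does. Only the behaviour of the dispersion at high frequency matters, so we treat a family of equations at once.

Consider, for a real function $u$ on $\K=\R$ or $\K=\T=\R/2\pi\mathbb Z$, the problem
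\begin{equation}\label{eq}
u_t+uu_x+\cM u=0,\qquad u(0)=u_0,\qquad \widehat{\cM u}(\xi)=i\,m(\xi)\hat u(\xi).
\end{equation}
We assume that $m$ is real and odd, and that for some $0<a<1$
\begin{equation}\label{hyp}
|m(\xi)-\omega(\xi)|\le C_k\jb\xi^{-k}\ \text{ for all }k,\qquad \omega(\xi):=\sgn(\xi)|\xi|^a .
\end{equation}
The Whitham equation is the case $m(\xi)=\xi\sqrt{\tanh\xi/\xi}$, with $a=1/2$. It was proposed in \cite{Wh} as a shallow water model with the exact dispersion relation of gravity waves, and its smooth solutions can break \cite{Hur1}. The case $m=\omega$ is the fractional KdV equation $u_t+uu_x+|D|^\alpha u_x=0$ with $\alpha=a-1\in(-1,0)$.

We recall what is known about the local theory. Since $\cM$ is skew-adjoint, the energy method gives well-posedness in $H^s$ for $s>3/2$ (see \cite{ABFS}). Without dispersion this is optimal, as the Burgers equation is ill-posed in $H^{3/2}$ (see \cite{LPS}). Linares, Pilod and Saut \cite{LPS} asked how far a weak dispersion lowers this exponent, and reached $s>\frac32-\frac{3\alpha}8$ for $0<\alpha<1$. Molinet, Pilod and Vento \cite{MPV1,MPV2} went much further. These results cover the Whitham equation with surface tension, but their gain disappears as $\alpha\downarrow0$. For $-1\le\alpha<-\frac13$, Hur \cite{Hur2} proved norm inflation in $H^s(\R)$ when $\frac56<s<\frac12-\alpha$. For the Whitham equation, dispersion has been used to lengthen the lifespan of solutions above the exponent $3/2$ \cite{EW,PSST}. Klein, Linares, Pilod and Saut \cite[Section 2.2, footnote]{KLPS} expected this equation to be ill-posed in $H^{3/2}(\R)$, like the Burgers equation. We know of no earlier work that decides the question.

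Our result shows that the opposite is true.

\begin{thm}\label{main}
Let $\K=\R$ or $\T$, assume \eqref{hyp}, and put
\[
b=\min\{a,1-a\},\qquad s_*=\frac32-\frac{2b}3 .
\]
For all $s>s_*$ and $A>0$ there is $T>0$ such that, for real data in the ball $\|u_0\|_{H^s(\K)}\le A$, we have:

(1) If $u_0\in H^\infty$, the smooth solution of \eqref{eq} exists on $[0,T]$. For every $r<s-\frac12+\frac b6$, any two such solutions satisfy
\begin{gather}
\|u\|_{L^\infty_TH^s}+\|u\|_{L^2_TB^r_{\infty,\infty}}\le C\|u_0\|_{H^s},\label{apriori}\\
\|u-\tilde u\|_{L^\infty_TH^{-1/2}}\le C\|u_0-\tilde u_0\|_{H^{-1/2}},\label{lip}
\end{gather}
with $C=C(m,s,r,A)$.

(2) The map $u_0\mapsto u$ extends uniquely to a continuous map from the whole ball into $C([0,T];H^s)$. Its values solve \eqref{eq} and satisfy \eqref{apriori} and \eqref{lip}.

(3) If $s>\frac32-\frac b6$, then $u$ is the only solution in $L^\infty(0,T;H^s)$ with datum $u_0$.
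\end{thm}

\begin{rem}
Some comments are in order.

(1) For the Whitham equation, $s_*=7/6$ and (3) holds for $s>17/12$. For every $a\in(0,1)$ the theorem gives unconditional well-posedness in $H^{3/2}$. When $s_*<s\le\frac32-\frac b6$, we claim uniqueness only among limits of smooth solutions.

(2) A smooth Whitham solution with finite lifespan $T^*$ satisfies $\|u(t)\|_{H^s}\to\infty$ as $t\uparrow T^*$, for every $s>7/6$.

(3) On the line, norm inflation occurs for $\frac12\le s<\frac32-a$ (Remark \ref{inflation}). The optimal exponent for the Whitham equation on $\R$ therefore lies in $[1,7/6]$. We do not determine it.

(4) The central object of the proof is a self-adjoint correction $F$ of $\log|D|$ that almost commutes with the paradifferential flow. Exponentials of $F$ give the energy estimates. Narrow spectral windows of $F$ give the dispersive estimate, with no need for a parametrix.

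Several ingredients come from earlier work. Normal forms go back to Shatah \cite{Sh}, and were applied to weakly dispersive Burgers equations in \cite{HITW,EW}. Energy estimates governed by the square of a H\"older norm, combined with a weak estimate for the linearized flow, were developed for gravity water waves by Ai, Ifrim and Tataru \cite{AIT}. Lagrangian coordinates and integration along the flow were used to prove Strichartz estimates for water waves in \cite{ABZ,Ai}. We subdivide time as in \cite{BC,Ta}, and count tubes as in \cite{Co,ST}.
\end{rem}

\section{Preliminaries}

\subsection{Notations}
We work on $\R$; the torus is treated in Remark \ref{torus}. We write $D=-i\p_x$ and $\|\cdot\|_p$ for the $L^p_x$ norm. By \eqref{hyp}, $\cM=L-R$, where $L=i\omega(D)$ and $R$ maps each Sobolev space into all the others.

Fix an even $\phi\in C_0^\infty(-2,2)$ with $0\le\phi\le1$ and $\phi=1$ on $[-1,1]$. The letters $M,N$ denote dyadic numbers $\ge1$. Set $P_{\le N}=\phi(D/N)$, $P_1=P_{\le1}$, and $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$. We write $u_N=P_Nu$ and $u_{\le N}=P_{\le N}u$. The symbol of $P_N$ is $\varphi_N$, and $\tilde\varphi_N$ is a slightly wider even cutoff, supported in $N/4\le|\xi|\le4N$ if $N\ge2$. Let $\Lambda$ be a multiplier with smooth even symbol, equal to $|\xi|$ for $|\xi|\ge1$ and lying in $[\frac12,1]$ otherwise.

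An operator is \emph{$N$-local of size $S$} if its kernel is $O_k(SN\jb{N(x-x')}^{-k})$ for every $k$. Such an operator has norm $O(S)$ on every $L^p$. Its commutator with a function $G$ is $N$-local of size $SN^{-1}\|G_x\|_\infty$.

For a symbol $q(\xi,\zeta)$ we define
\[
\widehat{\Op_q(f)h}(\xi)=\frac1{2\pi}\int q(\xi,\zeta)\hat f(\eta)\hat h(\zeta)\,d\zeta,\qquad \eta:=\xi-\zeta .
\]
With $\Omega=\omega(\xi)-\omega(\eta)-\omega(\zeta)$ we have
\begin{equation}\label{res}
[L,\Op_q(f)]=\Op_q(Lf)+\Op_{i\Omega q}(f).
\end{equation}
Our paraproduct is $T_u=\Op_\kappa(u)$, with the symmetric symbol
\[
\kappa(\xi,\zeta)=\phi\Big(100\,\frac{\xi-\zeta}{\xi+\zeta}\Big)\Big(1-\phi\Big(\frac{\xi+\zeta}4\Big)\Big).
\]
On the support of $\kappa$, the frequencies $\xi,\zeta$ have the same sign, $|\xi|,|\zeta|\ge1$, and $|\log(\xi/\zeta)|<1/10$.

Given dyadic $M_0,M_1,M_2$, let $\mu$ be the smallest and $N$ the largest. A \emph{block} of type $(M_0,M_1,M_2)$ and size $S$ is a smooth symbol supported where $\jb\xi\sim M_0$, $\jb\eta\sim M_1$, $\jb\zeta\sim M_2$, such that
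\[
|\p_{\xi'}^k\p_{\xi''}^lq|\lesssim_{k,l}S\mu^{-k}N^{-l}.
\]
Here the coordinate $\xi'$ is the one among $\xi,\eta,\zeta$ that corresponds to $\mu$, and $\xi''$ is either of the other two.

\subsection{Useful lemmas}
We start with the classical local theory.

\begin{lem}[see \cite{ABFS,KLPS}]\label{classical}
For real $u_0\in H^\infty$, \eqref{eq} has a unique maximal solution $u\in C^1([0,T^*);H^\infty)$. If $T^*<\infty$, then $\|u(t)\|_{H^2}$ is unbounded.
\end{lem}

For a smooth real function $U$, put $\p_t^U=\p_t+U\p_x$.

\begin{lem}\label{block}
Let $q$ be a block of size $S$.

(i) $\|\Op_q(f)h\|_2\lesssim S\|f\|_\infty\|h\|_2$. If the type is $(N,M,N)$ with $M\lesssim N$, then $\Op_q(f)$ is $N$-local of size $S\|f\|_\infty$.

(ii) $\|[\p_t^U,\Op_q(f)]h-\Op_q(\p_t^Uf)h\|_2\lesssim S\|U_x\|_\infty\|f\|_\infty\|h\|_2$.

(iii) If $|\xi|,|\eta|,|\zeta|\ge\frac12$ on the support of $q$, then $q/\Omega$ is a block of size $S\mu^{-a}$.
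\end{lem}

\begin{proof}
Write $\Op_q(f)h(x_0)=\iint\mathcal K\,f(x_1)h(x_2)\,dx_1dx_2$. If $M_i=\mu$ and $\{i,j,l\}=\{0,1,2\}$, then
\[
\mathcal K=K(x_i-x_l,x_j-x_l),\qquad K(y,y')=S\mu N\,k(\mu y,Ny'),
\]
with $k$ in a bounded set of Schwartz functions. This gives (i). The expression in (ii) has the kernel
\[
(U(x_i)-U(x_l))\p_yK+(U(x_j)-U(x_l))\p_{y'}K+(U_x(x_1)+U_x(x_2))K .
\]
Since $y\p_yK$, $y'\p_{y'}K$ and $K$ are $O(S)$ in $L^1(\R^2)$, (ii) follows.

For $0<x\le y$, concavity gives $(2-2^a)x^a\le x^a+y^a-(x+y)^a\le x^a$. Hence $|\Omega|\sim\mu^a$ in (iii). Moreover $\Omega$ obeys the derivative bounds of a block of size $\mu^a$. This is clear if $\mu\sim N$. If $\mu\ll N$, it follows from $\pm\Omega=\omega(\xi')-\xi'\int_0^1\omega'(\xi''\pm r\xi')\,dr$.
\end{proof}

From here until the end of Lemma \ref{strichartz}, $u\in C^1([0,T];H^\infty)$ is a real solution of \eqref{eq} with
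\begin{equation}\label{standing}
\sup_{[0,T]}\|u(t)\|_{H^{s_*}}\le2A .
\end{equation}
We fix $0<\beta<b/2$ and set $B(t)=1+\|u(t)\|_{B^{1-\beta}_{\infty,\infty}}$. Implicit constants may depend on $m$, $A$, $\beta$ and the regularity indices, but not on $T$ or otherwise on $u$. By Bernstein's inequality,
\begin{equation}\label{delta}
M\|u_M\|_\infty+\|\p_xu_{\le M}\|_\infty\lesssim\delta_M:=\min\{BM^\beta,M^{2b/3}\}.
\end{equation}

\begin{lem}\label{transport}
Let $U=u_{\le N}$ and $M\lesssim N$.

(i) $\|(\p_t^U+L)u_M\|_\infty\lesssim B^2M^{2\beta-1}$. If $M\ge2$, the same holds with $M^{a-1}|D|^{1-a}u_M$ in place of $u_M$.

(ii) If $h$ has spectrum in $\jb\xi\sim M$, then
\[
\|\p_xT_uh-U\p_xh\|_2+\|[P_M,\p_xT_u]h\|_2\lesssim BM^\beta\|h\|_2 .
\]
\end{lem}

\begin{proof}
Both functions in (i) have the form $k*u$, with $k$ an $L^1$-normalized Schwartz kernel of width $1/M$. As $\int k'=0$, the equation gives
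\[
(\p_t+u\p_x+L)(k*u)=k*Ru-\frac12\int k'(y)\big(u(x-y)-u(x)\big)^2dy=O(B^2M^{2\beta-1}).
\]
Replacing $u\p_x$ by $U\p_x$ costs $O(B^2N^{\beta-1}M^\beta)$, which is no larger.

Part (ii) is trivial for bounded $M$. For large $M$ and a small dyadic constant $c$, we have $T_uh=u_{\le cM}h+\sum_{cM<M'\lesssim M}T_{u_{M'}}h$. The terms of the sum come from blocks of size $1$. Now use \eqref{delta}, $\|U-u_{\le cM}\|_\infty\lesssim BM^{\beta-1}$, and $\|[P_M,u_{\le cM}]\|_{L^2\to L^2}\lesssim BM^{\beta-1}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The proof rests on four lemmas. The first reduces both \eqref{eq} and its linearization
\begin{equation}\label{lin}
w_t+\p_x(uw)+\cM w=0
\end{equation}
to the same paradifferential equation. We consider two cases:
\begin{itemize}
\item[(a)] $w=u$ and $\sigma\ge0$;
\item[(b)] $w\in C^1([0,T];H^\infty)$ is a real solution of \eqref{lin} and $\sigma=-\frac12$.
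\end{itemize}

\begin{lem}\label{reduction}
In both cases there is a real $\cN\in C^1([0,T];H^\infty)$ such that, at each time,
\[
\|\cN\|_{H^{\sigma+b/6}}\le\tfrac12\|w\|_{H^\sigma},\qquad
\|(\p_t+L+\p_xT_u)(w+\cN)\|_{H^\sigma}\lesssim B^2\|w\|_{H^\sigma}.
\]
\end{lem}

\begin{proof}
We have
\begin{equation}\label{para}
(\p_t+L+\p_xT_u)w=Rw-\Op_{i\xi d}(u)w,
\end{equation}
with $d=\frac12(1-\kappa(\xi,\zeta)-\kappa(\xi,\eta))$ in case (a) and $d=1-\kappa(\xi,\zeta)$ in case (b). Decompose
\[
\Op_{i\xi d}(u)w=\sum_{M_0,M_1,M_2}\Op_q(u_{M_1})w_{M_2},\qquad
q=i\xi d\,\varphi_{M_0}(\xi)\tilde\varphi_{M_1}(\eta)\tilde\varphi_{M_2}(\zeta).
\]
Each $q$ is a block of size $M_0$, and there are $O(1)$ nonzero blocks for each pair $(\mu,N)$. All of them have $M_1\sim N$, and in case (a) also $M_2\sim N$. Hence in both cases
\begin{equation}\label{weights}
M_0^{1+\sigma}M_2^{-\sigma}\lesssim(\mu N)^{1/2},\qquad
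\mu^{-a}M_0^{1+\sigma}M_2^{-\sigma}\lesssim N^{1-b},
\end{equation}
the second bound because $b\le\min\{a,\frac12\}$. The first bound gives
\begin{equation}\label{oneblock}
\|\Op_q(u_{M_1})w_{M_2}\|_{H^\sigma}\lesssim(\mu/N)^{1/2}BN^\beta\|w\|_{H^\sigma}.
\end{equation}
Since $\beta<\frac12$, the blocks with $M_0\sim M$ add up to $O(BM^\beta\|w\|_{H^\sigma})$. Applying $P_M$ to \eqref{para} and using Lemma \ref{transport}(ii), we get
\begin{equation}\label{wM}
\|(\p_t^U+L)w_M\|_2\lesssim BM^{\beta-\sigma}\|w\|_{H^\sigma}\qquad(U=u_{\le N},\ M\le N).
\end{equation}

Let $N_0$ be a large constant. By \eqref{oneblock}, the blocks with $\mu=1$ or $N\le N_0$ contribute $O(B\|w\|_{H^\sigma})$ to \eqref{para}. For the others put $\tilde q=q/(i\Omega)$, and let $\cN=\sum\Op_{\tilde q}(u_{M_1})w_{M_2}$. By Lemma \ref{block}, \eqref{weights} and \eqref{delta},
\[
\|\cN\|_{H^{\sigma+b/6}}\lesssim\sum_{N>N_0}N^{b/6}N^{1-b}N^{2b/3-1}\log N\,\|w\|_{H^\sigma}.
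\]
This proves the first assertion if $N_0$ is large.

Now apply $\p_t+L+\p_xT_u$ to one term of $\cN$, and take $U=u_{\le N}$. Replace $\p_xT_u$ by $U\p_x$ using Lemma \ref{transport}(ii). Distribute $\p_t^U$ over the two arguments using Lemma \ref{block}(ii). Then replace $\p_t^U$ by $-L$ on each argument, using Lemma \ref{transport}(i) and \eqref{wM}. By \eqref{res} the result is $\Op_q(u_{M_1})w_{M_2}$, which cancels the corresponding term of \eqref{para}. Each step makes an error of $L^2$ norm
\[
\lesssim M_0\mu^{-a}B^2N^{2\beta-1}M_2^{-\sigma}\|w\|_{H^\sigma}.
\]
The total error has spectrum in $\jb\xi\sim M_0$. By \eqref{weights} it is therefore $O(B^2N^{2\beta-b}\|w\|_{H^\sigma})$ in $H^\sigma$. This is summable over all blocks because $2\beta<b$.
\end{proof}

Next we conjugate the paradifferential operator. Put
\[
\cT=\Lambda^{-1/2}\p_xT_u\Lambda^{1/2}=\Op_g(u),\qquad g=i\sgn(\xi)\sqrt{\xi\zeta}\,\kappa,\qquad \cD=\p_t+L+\cT .
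\]
The symbol $g$ is imaginary and symmetric, so $\cT$ is skew-symmetric. For a large dyadic constant $N_1$ we define
\[
F=\log\Lambda-\Pi,\qquad \Pi=\Op_p(u-u_{\le N_1}),\qquad p=\frac{g\log(\zeta/\xi)}{i\Omega}.
\]
The symbol $p$ is real and symmetric. Its pieces of type $(N,M,N)$ are blocks of size $M^{1-a}$, and $\sum_{M>N_1}M^{1-a}\|u_M\|_\infty\lesssim N_1^{-b/3}$. Hence $\Pi$ is bounded on every $H^\sigma$ and every $B^\sigma_{\infty,\infty}$. We choose $N_1$ so that
\[
\|\Pi\|_{L^2\to L^2}\le\tfrac1{10},\qquad \sum_{M>N_1}\||D|^{1-a}u_M\|_\infty\le\tfrac1{10}.
\]
Then $F(t)$ is self-adjoint on the domain of $\log\Lambda$. Both $\cD$ and $F$ preserve real functions and commute with the projection $P^+$ onto positive frequencies.

\begin{lem}\label{F}
There is a dyadic constant $c>0$ with the following properties. For large $N$ put
\[
U=u_{\le cN},\qquad G=|D|^{1-a}(U-u_{\le N_1}).
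\]

(i) On functions with spectrum in $e^{-10}N\le|\xi|\le e^{10}N$,
\[
\cT=U\p_x+\tfrac12U_x+\cT',\qquad \Pi=G+\Pi'.
\]
Here $\cT'$ is skew-adjoint and $N$-local of size $\delta_N$, and $\Pi'$ is $N$-local of size $N^{-b}\delta_N$.

(ii) $\|G_x\|_\infty\lesssim N^{1-b}\delta_N$, $\|G\|_{C^{a-\beta}}\lesssim B$, and $\|\p_t^UG+U_x\|_\infty\lesssim B^2$.

(iii) The commutator $\cE=[\cD,F]$ has norm $O(B^2)$ on every $H^\sigma$.
\end{lem}

\begin{proof}
(i) Multiply $g$ and $p$ by $\psi(\xi/N)\psi(\zeta/N)$, where $\psi\in C_0^\infty(\R\setminus0)$ is real, even, and equal to $1$ on $[e^{-11},e^{11}]$. Decompose $u=\sum u_M$. For small $c$, we have $\kappa=1$ on the pieces with $M\le cN$. On these pieces, with $x=\eta/\zeta$,
\[
g-\frac i2(\xi+\zeta)=i\zeta\Big(\sqrt{1+x}-1-\frac x2\Big),\qquad
p=|\eta|^{1-a}\,\frac{x^{-1}\sqrt{1+x}\,\log(1+x)}{1-|\eta|^{1-a}\int_0^1\omega'(\zeta+r\eta)\,dr}.
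\]
So $g-\frac i2(\xi+\zeta)$ gives a block of size $M$. For $M>N_1$, the symbol $p-|\eta|^{1-a}$ gives a block of size $M^{1-a}(M/N)^{1-a}\le MN^{-b}$. For $cN<M\lesssim N$, the pieces of $g$ and $p$ themselves have sizes $M$ and $MN^{-b}$. In particular
\[
\Pi'=\sum_{N_1<M\lesssim N}\Op_{p_M}(u_M),\qquad p_M\text{ a block of size }MN^{-b}.
\]
Lemma \ref{block}(i) and \eqref{delta} now give (i).

(ii) The first two bounds follow from \eqref{delta}. By Lemma \ref{transport}(i),
\begin{equation}\label{Geq}
\|\p_t^UG+LG\|_\infty\lesssim B^2\sum_MM^{2\beta-a}\lesssim B^2.
\end{equation}
The third bound follows because $LG=U_x-\p_xu_{\le N_1}=U_x+O(1)$.

(iii) We chose $p$ so that $[\cT,\log\Lambda]=\Op_{i\Omega p}(u)$. By \eqref{res},
\[
\cE=\Op_{i\Omega p}(u_{\le N_1})-\Op_p\big(L(u-u_{\le N_1})\big)-[\p_t+\cT,\Pi].
\]
The first term is bounded. Since $\cE$ changes frequencies by a bounded factor, it suffices to estimate the other two in $L^2$ on functions with spectrum in the support of $\varphi_N$. For bounded $N$ only bounded frequencies of $u$ and $u_t$ occur, and the estimate is trivial. For large $N$, part (i) gives
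\[
[\p_t+\cT,\Pi]=(\p_t^UG)+[\p_t^U,\Pi']+[\cT',G]+[\tfrac12U_x+\cT',\Pi'].
\]
The last two terms have norm $\lesssim N^{-b}\delta_N^2\le B^2$. The first is $-(LG)+O(B^2)$ by \eqref{Geq}. By Lemmas \ref{block}(ii) and \ref{transport}(i), the second is $-\sum\Op_{p_M}(Lu_M)$ up to an operator of norm
\[
\lesssim\sum_{M\lesssim N}MN^{-b}B^2\big(M^{2\beta-1}+N^\beta M^{\beta-1}\big)\lesssim B^2 .
\]
Finally, $(LG)+\sum\Op_{p_M}(Lu_M)=\Op_p(L(u-u_{\le N_1}))$ on these functions. The main terms therefore cancel.
\end{proof}

\begin{lem}\label{energy}
In cases (a) and (b), the function $z=e^{(\sigma+1/2)F}\Lambda^{-1/2}(w+\cN)$ belongs to $C^1([0,T];H^\infty)$ and satisfies, for every $r\in\R$,
\begin{equation}\label{z}
\|z\|_2\sim\|w\|_{H^\sigma},\qquad
\|z\|_{B^{r-\sigma}_{\infty,\infty}}\sim\|w+\cN\|_{B^r_{\infty,\infty}},\qquad
\|\cD z\|_2\lesssim B^2\|z\|_2 .
\end{equation}
Consequently
\begin{equation}\label{en}
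\|w(t)\|_{H^\sigma}\le C\exp\Big(C\int_0^tB^2\Big)\|w(0)\|_{H^\sigma}.
\end{equation}
\end{lem}

\begin{proof}
For $\lambda\in\mathbb C$, the group $e^{\lambda F}$ on $H^\infty$ is given by $\Lambda^\lambda W(\lambda)$, where
\[
W'(\lambda)=-\Lambda^{-\lambda}\Pi\Lambda^\lambda\,W(\lambda),\qquad W(0)=I.
\]
The operator $\Lambda^{-\lambda}\Pi\Lambda^\lambda$ has symbol $(\zeta/\xi)^\lambda p$. Like $\Pi$, it is bounded on all Sobolev spaces and all spaces $B^r_{\infty,\infty}$, locally uniformly in $\lambda$. So $W(\lambda)$ is an isomorphism of each of these spaces, with uniform bounds, and it is $C^1$ in $t$. This proves the two equivalences in \eqref{z}.

Differentiating $e^{(1-\vartheta)\lambda F}\cD e^{\vartheta\lambda F}$ in $\vartheta$ gives
\begin{equation}\label{duhamel}
[\cD,e^{\lambda F}]=\lambda\int_0^1e^{(1-\vartheta)\lambda F}\,\cE\,e^{\vartheta\lambda F}\,d\vartheta .
\end{equation}
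With Lemmas \ref{reduction} and \ref{F}(iii), this proves the bound for $\cD z$. As $\frac d{dt}\|z\|_2^2=2\re\jb{\cD z,z}$, Gronwall's inequality gives \eqref{en}.
\end{proof}

It remains to control $\int B^2$. The next lemma gains almost $b/6$ derivatives over Bernstein's inequality.

\begin{lem}\label{strichartz}
Assume $\int_0^TB^2\le1$. Let $z\in C^1([0,T];H^\infty)$ be real, with $\|z\|_2\le1$ and $\|\cD z\|_2\le B^2$ at each time. Then
\[
\int_0^T\|P_Nz\|_\infty^2\,dt\lesssim N^{1-b/3}\log(2N).
\]
\end{lem}

\begin{proof}
Since $B\ge1$, we have $T\le1$, and we may assume that $N$ is large. We may also replace $z$ by $P^+z$. Let $U,G$ be as in Lemma \ref{F}, and set
\[
\theta=N^{-b/3},\qquad \ell=\frac1{\theta N},\qquad \nu=\theta N^{a-1},\qquad \tau=\frac\ell\nu=N^{2b/3-a}\le\theta .
\]
These are the scales of relative frequency, length, velocity and time. Split $[0,T]$ into $O(1/\tau)$ intervals $I$ with $\int_IB^2\le\tau$. Then also $|I|\le\int_IB\le\tau$. It suffices to prove
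\begin{equation}\label{goal}
\int_I\|P_Nz\|_\infty^2\,dt\lesssim\tau\ell^{-1}\log N .
\end{equation}

For $5\le k\le8$ let $\Psi_k=\psi_k(D/N)$, where $\psi_k\in C_0^\infty(e^{-k-1/2},e^{k+1/2})$ equals $1$ on $[e^{-k},e^k]$. Put $P=P_NP^+$. Since $\delta_N\le\theta^{-2}$, Lemma \ref{F} gives the following bounds, uniformly in time:
\begin{itemize}
\item $\|G_x\|_\infty\lesssim\theta N$;
\item $\Pi'$, $[F,\Psi_k]$ and $[F,P]$ are $N$-local of size $\theta$;
\item $\cT'$ is $N$-local of size $\theta^{-2}$, and $\|[\cT,\Psi_k]\|_{L^2\to L^2}\lesssim\theta^{-2}$.
\end{itemize}

\emph{Step 1: spectral windows.}
In Steps 1--3, $\chi\in C_0^\infty(-1,1)$ and $k\in\{6,7\}$ are arbitrary. For integers $|j|\le3/\theta$ put
\[
\lambda_j=\log N+j\theta,\qquad z_j=\chi\Big(\frac{F-\lambda_j}\theta\Big)z,\qquad y_j=\Psi_kz_j .
\]
By the spectral theorem, $\sum_j\|z_j\|_2^2\lesssim1$. Fourier inversion gives, in the sense of distributions,
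\[
\cD z_j=\chi\Big(\frac{F-\lambda_j}\theta\Big)\cD z+\int e^{-ijr}V(r)\,dr,\qquad
V(r)=\frac{\hat\chi(r)}{2\pi}\big[\cD,e^{ir(F-\log N)/\theta}\big]z .
\]
By \eqref{duhamel} and unitarity, $\|V(r)\|_2\lesssim\jb r^{-2}B^2/\theta$. The integrals are Fourier coefficients of the $2\pi$-periodization of $V$. Parseval's identity thus gives $\sum_j\|\cD z_j\|_2^2\lesssim(B^2/\theta)^2$.

On the spectrum of $h=(1-\Psi_5)z_j$ we have $|\log\Lambda-\lambda_j|\ge2$. Since $\|\Pi\|\le\frac1{10}$,
\[
\|h\|_2\le\|(F-\lambda_j)h\|_2=\|(1-\Psi_5)(F-\lambda_j)z_j-[F,\Psi_5]z_j\|_2\lesssim\theta\|z_j\|_2 .
\]
As $[\cT,\Psi_k]\Psi_5=0$, it follows that $\|[\cT,\Psi_k]z_j\|_2\lesssim\theta^{-1}\|z_j\|_2$. Therefore
\begin{equation}\label{Dy}
\sum_j\|y_j\|_2^2\lesssim1,\qquad \sum_j\|\cD y_j\|_2^2\lesssim(B^2/\theta)^2 .
\end{equation}
In particular $y_j$ is Lipschitz in $t$ with values in every Sobolev space, which justifies the computations below.

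\emph{Step 2: the mass flux.}
The function $z_j^\sharp=\theta^{-1}(F-\lambda_j)z_j$ is the window associated with $r\chi(r)$. Let $\cW$ denote convolution with $N\jb{Nx}^{-4}$, and put
\[
\rho_j=\cW\big(|\Psi_{k+1}z_j|+|\Psi_{k+1}z_j^\sharp|\big).
\]
Then $\sum_j\|\rho_j\|_2^2\lesssim1$, $|y_j|+\cW\rho_j\lesssim\rho_j$, and $\rho_j(x)\lesssim\jb{N(x-x_0)}^4\rho_j(x_0)$. Moreover, pointwise,
\[
e_j:=(\log\Lambda-G-\lambda_j)y_j=\theta\Psi_kz_j^\sharp+[F,\Psi_k]\Psi_{k+1}z_j+\Pi'y_j=O(\theta\rho_j).
\]
This says that $y_j$ has local frequency $\xi_j(t,x):=e^{\lambda_j+G(t,x)}\sim N$. To make this precise, fix $t,x_0$ and write $\xi_0=\xi_j(t,x_0)$. Then
\[
(D-\xi_0)y_j=\varpi(D)\big(e_j+(G-G(x_0))y_j\big),\qquad
\varpi(\xi)=\frac{\xi-\xi_0}{\log\xi-\log\xi_0}\,\psi_{k+1}(\xi/N).
\]
The multiplier $\varpi(D)$ is $N$-local of size $N$. Hence
\begin{equation}\label{locfreq}
|(D-\xi_0)y_j(x)|\lesssim\theta N\jb{N(x-x_0)}^5\rho_j(x_0).
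\end{equation}
Taking $x=x_0$ shows that $|\p_x|y_j|^2|\lesssim\ell^{-1}\rho_j^2$. So
\begin{equation}\label{sup}
|y_j(x)|^2\lesssim\frac1\ell\int_{|x'-x|\le\ell}\rho_j(x')^2\,dx' .
\end{equation}

We claim that
\begin{equation}\label{flux}
\p_t|y_j|^2+\p_x\Big(\big(U+\omega'(\xi_j)\big)|y_j|^2+J_j\Big)=2\re(\bar y_j\cD y_j),\qquad |J_j|\lesssim\nu\rho_j^2 .
\end{equation}
We compute the flux of each part of $L+\cT$. The operator $U\p_x+\frac12U_x$ gives exactly $U|y_j|^2$. Next, $2\re(\bar y_jLy_j)$ is the $x$-derivative of
\[
\frac1{4\pi^2}\iint\frac{\omega(\xi)-\omega(\zeta)}{\xi-\zeta}\,e^{ix(\xi-\zeta)}\hat y_j(\xi)\overline{\hat y_j(\zeta)}\,d\xi d\zeta .
\]
For positive $\xi,\zeta\sim N$, the quotient equals $\omega'(\xi_0)+(\xi-\xi_0)q_1+(\zeta-\xi_0)q_2$, where $q_1,q_2$ have size $N^{a-2}$ and are smooth on the scale $N$. Cut them off to this region and use their kernels together with \eqref{locfreq}. The flux at $x_0$ is then $\omega'(\xi_0)|y_j|^2+O(N^{a-2}\theta N\rho_j^2)$, as required.

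Finally, let $K$ be the kernel of $\cT'$. The function $\Gamma(x_1,x_2)=2\re\big(\bar y_j(x_1)K(x_1,x_2)y_j(x_2)\big)$ is antisymmetric, so
\[
2\re(\bar y_j\cT'y_j)=\p_x\iint_{x_1<x<x_2}\Gamma\,dx_1dx_2 .
\]
The double integral is $O(\theta^{-2}N^{-1}(\cW|y_j|)^2)$, and $\theta^{-2}N^{-1}\le\nu$ because $b\le a$. This proves \eqref{flux}.

\emph{Step 3: tubes.}
Let $t_0$ be the left endpoint of $I$. Solve $\p_t^UY=0$ with $Y(t_0,x)=\int_0^xe^{G(t_0,x')}dx'$. Then $\p_t^U\log Y_x=-U_x$, so Lemma \ref{F}(ii) gives
\[
|\log Y_x-G|\lesssim\int_IB^2\le\theta .
\]
Hence $Y_x\sim1$, and with $v_j=ae^{(a-1)\lambda_j}$ we have
\[
\big(\p_t+(U+\omega'(\xi_j))\p_x\big)Y=\omega'(\xi_j)Y_x=v_je^{aG}+O(\nu).
\]
Note that $v_j\sim N^{a-1}$ and $|v_j-v_{j'}|\sim|j-j'|\nu$.

Regard $e^{aG}$ as a function of $(t,Y)$, and let $H(t,Y)$ be its mollification in $Y$ at scale $\ell$. We have $\ell^{a-\beta}\le\ell^{b/2}\le\theta$. The H\"older bound for $G$ therefore gives
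\[
H\sim1,\qquad |H-e^{aG}|\lesssim\theta B,\qquad |v_j\p_YH|\lesssim N^{a-1}\theta B/\ell=B/\tau .
\]
As $\int_IB\le\tau$, the flows of $\dot Y=v_jH(t,Y)$ are uniformly bi-Lipschitz on $I$. Let $Z_j(t,x)$ be the position at time $t_0$ of the integral curve through $(t,Y(t,x))$. Then
\begin{equation}\label{Z}
\p_xZ_j\sim1,\qquad \big|\big(\p_t+(U+\omega'(\xi_j))\p_x\big)Z_j\big|\lesssim\nu B .
\end{equation}
For each $j$, the tubes $Q_{j,n}=\{(t,x):n\ell\le Z_j<(n+1)\ell\}$, $n\in\mathbb Z$, partition $I\times\R$. Define their masses by
\[
E_{j,n}(t)=\int\phi(Z_j/\ell-n)\,|y_j|^2\,dx .
\]
By \eqref{flux}, \eqref{Z} and \eqref{Dy},
\[
\sum_{j,n}|E_{j,n}'|\lesssim\frac{\nu B}\ell\sum_j\|\rho_j\|_2^2+\sum_j\|y_j\|_2\|\cD y_j\|_2\lesssim\frac B\tau+\frac{B^2}\theta .
\]
The right side has integral $O(1)$ over $I$. Thus
\begin{equation}\label{mass}
\sum_{j,n}\sup_IE_{j,n}\lesssim1 .
\end{equation}
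The functions $Z_j$ do not depend on $\chi$ or $k$.

\emph{Step 4: reduction to the tubes.}
Now take $k=6$, and choose $\chi\ge0$ with $\sum_{j\in\mathbb Z}\chi(\cdot-j)=1$. Let $E^*_{j,n}$ be the sum of the suprema over $I$ of the masses of $\Psi_7z_j$ and $\Psi_7z_j^\sharp$. These numbers have bounded sum, by \eqref{mass} with $k=7$. If $(t,x)\in Q_{j,n}$, then \eqref{sup}, $\p_xZ_j\sim1$ and $\ell\ge1/N$ give
\[
\ell\,|y_j(t,x)|^2\lesssim\alpha_{j,n}^2:=\sum_{n'}\jb{n-n'}^{-3}E^*_{j,n'} .
\]
In other words,
\begin{equation}\label{tubes}
\sum_j|y_j|\lesssim\ell^{-1/2}\sum_{j,n}\alpha_{j,n}\mathbf 1_{Q_{j,n}},\qquad \sum_{j,n}\alpha_{j,n}^2\lesssim1 .
\end{equation}

We must also bound the part of $z$ outside the windows. Let $E$ be the spectral projection of $F_0=F-\log N$ onto $\{|\lambda|\ge2\}$. Then $z-\sum_jz_j$ lies in the range of $E$ and has norm at most $1$. Put $S=F_0^{-1}E$, so that $S=ES$ and $\|S\|\le\frac12$. We have
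\[
PE=F_0PS+[P,F]S,\qquad \|F_0Ph\|_2\le(\log2+\tfrac1{10})\|Ph\|_2\le\|Ph\|_2 .
\]
Hence $\|PE\|\le\frac12\|PE\|+C\theta$, and so $\|PE\|\lesssim\theta$. Since $P\Psi_6=P$, Bernstein's inequality yields
\begin{equation}\label{far}
\|P_Nz\|_\infty\lesssim\Big\|\sum_jy_j\Big\|_\infty+\theta N^{1/2}\le\Big\|\sum_jy_j\Big\|_\infty+\ell^{-1/2}.
\end{equation}

\emph{Step 5: counting.}
Suppose that $(t,x)$ and $(t',x')$ both lie in $Q_{j,n}\cap Q_{j',n'}$. Consider the integral curves of $v_jH$ and $v_{j'}H$ through $(t,Y(t,x))$. At time $t'$ both are within $O(\ell)$ of $Y(t',x')$. Their difference $\Delta$ vanishes at time $t$ and satisfies
\[
\dot\Delta=(v_j-v_{j'})H+O(B/\tau)\Delta .
\]
An integrating factor gives $|\Delta(t')|\sim|j-j'|\,\nu\,|t-t'|$. Hence $|j-j'|\lesssim\tau/|t-t'|$. There are $O(1/\theta)$ values of $j$, so the number of tubes containing both points is $\lesssim\min\{\theta^{-1},\tau/|t-t'|\}$.

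For a measurable function $x(t)$, consider the map
\[
\mathcal S:\alpha\mapsto\sum_{j,n}\alpha_{j,n}\mathbf 1_{Q_{j,n}}(t,x(t))
\]
from square-summable sequences to $L^2(I)$. The kernel of $\mathcal S\mathcal S^*$ counts the tubes containing $(t,x(t))$ and $(t',x(t'))$. By Schur's test,
\[
\|\mathcal S\|^2\lesssim\int_{|r|\le\tau}\min\{\theta^{-1},\tau/|r|\}\,dr\lesssim\tau\log N .
\]
Choose $x(t)$ so that $|\sum_jy_j(t,x(t))|\ge\frac12\|\sum_jy_j(t)\|_\infty$. Then \eqref{goal} follows from \eqref{tubes} and \eqref{far}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) The condition $s>s_*$ says exactly that $1-\frac b2<s-\frac12+\frac b6$. So we can fix $\beta\in(0,b/2)$ with $1-\beta<s-\frac12+\frac b6$. Let $u$ be the maximal smooth solution, and let $T\le1$. Suppose that $T'\le T$, $T'<T^*$, and
\begin{equation}\label{boot}
\sup_{[0,T']}\|u\|_{H^{s_*}}\le2A,\qquad \int_0^{T'}B^2\le1 .
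\end{equation}
This holds for small $T'$. By \eqref{en},
\begin{equation}\label{tame}
\sup_{[0,T']}\|u\|_{H^\sigma}\le C_\sigma\|u_0\|_{H^\sigma}\qquad(\sigma\ge0).
\end{equation}
Apply Lemma \ref{strichartz} and Bernstein's inequality to a multiple of the function $z$ of Lemma \ref{energy}, with $w=u$ and $\sigma=s$. For $r<s-\frac12+\frac b6$, the term $\cN$ is controlled by the embedding $H^{s+b/6}\subset B^r_{\infty,\infty}$. We obtain
\begin{equation}\label{holder}
\int_0^{T'}\|u\|_{B^r_{\infty,\infty}}^2dt\lesssim\|u_0\|_{H^s}^2\sum_NN^{2(r-s)}\min\{TN,\,N^{1-b/3}\log(2N)\}.
\end{equation}
The series converges, and it tends to $0$ with $T$ by dominated convergence. Taking $r=1-\beta$, we get $\int_0^{T'}B^2\le\frac12$ for small $T$.

Since $s>1$, the equation and \eqref{tame} give $\|u_t\|_2\lesssim1$. By interpolation, $\|u(t)-u_0\|_{H^{s_*}}\lesssim T^{1-s_*/s}$. So both bounds in \eqref{boot} improve strictly if $T=T(m,s,A)$ is small. By continuity, \eqref{boot} holds for all $T'<\min\{T,T^*\}$. Then \eqref{tame} and Lemma \ref{classical} give $T^*>T$, and \eqref{apriori} follows from \eqref{tame} and \eqref{holder}.

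For \eqref{lip}, let $u^\lambda$ be the solution with datum $(1-\lambda)u_0+\lambda\tilde u_0$, $0\le\lambda\le1$. These solutions are bounded in every $H^\sigma$ on $[0,T]$. The usual energy estimates for difference quotients show that $w=\p_\lambda u^\lambda$ exists and is a smooth solution of \eqref{lin} around $u^\lambda$. Apply \eqref{en} with $\sigma=-\frac12$ and integrate in $\lambda$.

(2) We use the Bona--Smith argument \cite{BS}, with frequency envelopes as in \cite{Tao}. For $u_0$ in the ball, let $u^{(N)}$ be the solution with datum $P_{\le N}u_0$. Set
\[
\gamma_N=\sum_{M\le2N}\frac MN\,M^s\|P_Mu_0\|_2 .
\]
The map $u_0\mapsto(\gamma_N)$ is Lipschitz from $H^s$ to $l^2$. By \eqref{lip} and \eqref{tame}, the differences $d_N=u^{(2N)}-u^{(N)}$ satisfy
\[
\|d_N\|_{L^\infty_TH^{-1/2}}\lesssim N^{-s-1/2}\gamma_N,\qquad \|d_N\|_{L^\infty_TH^{s+1}}\lesssim N\gamma_N .
\]
Hence $M^s\|P_Md_N\|_2\lesssim\min\{M/N,N/M\}\gamma_N$. By Young's inequality, $u^{(N)}$ converges in $C([0,T];H^s)$ to a limit $u$, with
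\[
\|u-u^{(N)}\|_{L^\infty_TH^s}^2\lesssim\sum_{M\ge N}\gamma_M^2 .
\]
The convergence is uniform on compact sets of data. Each map $u_0\mapsto u^{(N)}$ is continuous, by interpolation between \eqref{lip} and \eqref{tame}. So $u_0\mapsto u$ is continuous. By \eqref{lip} it agrees with the smooth flow on $H^\infty$, and the extension is unique by density. The equation and the estimates pass to the limit.

(3) If $s>\frac32-\frac b6$, we can take $r>1$ in \eqref{apriori}, so $u_x\in L^1_TL^\infty$. Let $\tilde u\in L^\infty_TH^s$ be another solution with the same datum. Then $w=\tilde u-u$ lies in $L^\infty_TH^1\cap W^{1,\infty}_TL^2$ and solves $w_t+(uw)_x+ww_x+\cM w=0$. Thus $\frac d{dt}\|w\|_2^2=-\int u_xw^2\,dx$, and $w=0$ by Gronwall's inequality.
\end{proof}

\begin{rem}\label{torus}
On $\T$, regard functions as periodic functions on $\R$ and take norms over one period. All multipliers and blocks act through the same kernels, so only Steps 3--5 of Lemma \ref{strichartz} change. Since $Y_x\sim1$ and $|Z_j-Y|\lesssim1$, the tubes with $n$ in a set of $O(1/\ell)$ consecutive integers lie, at each time, in a common interval of bounded length. Step 3 therefore proves \eqref{mass} with $n$ restricted to any such set, uniformly in the set. This gives \eqref{tubes} on $I\times[0,2\pi]$, with the sums taken over the tubes that meet this region. Step 5 is then applied with $x(t)\in[0,2\pi]$.
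\end{rem}

\begin{rem}\label{inflation}
Let $\K=\R$, $\frac12\le s<\frac32-a$ and $\varepsilon>0$. Then \eqref{eq} has a smooth solution with $\|u_0\|_{H^s}\le\varepsilon$ and $\|u(t)\|_{H^s}\ge1/\varepsilon$ for some $0<t<\varepsilon$. This follows from the zero-dispersion argument of Hur \cite{Hur2}, applied to a profile that forms a jump instead of a cusp.

Take an odd $V_0\in C_0^\infty$ with $V_0'\ge-1$ and $V_0(x)=-x$ on $[-1,1]$. Choose $\delta>0$ with $\|\delta V_0\|_{H^s}\le\varepsilon$. The Burgers solution $V$ with datum $\delta V_0$ is smooth for $t<1/\delta$. As $t\uparrow1/\delta$, it converges in $L^2$ to a function with a jump at $0$, which is not in $H^{1/2}$. So $\|V(t_1)\|_{\dot H^s}>2/\varepsilon$ for some $t_1<1/\delta$.

Now put $u(t,x)=\lambda^{1/2-s}W(\lambda^{3/2-s}t,\lambda x)$, with $W(0)=\delta V_0$ and $\lambda\ge1$. Then $u$ solves \eqref{eq} exactly when $W$ solves the same equation with the symbol
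\[
\lambda^{s-3/2}m(\lambda\xi)=O(\lambda^{s+a-3/2}\jb\xi).
\]
This symbol is real and $s+a<\frac32$. The $H^2$ energy estimate for $W-V$ therefore shows that $W$ exists on $[0,t_1]$ for large $\lambda$, and that $W\to V$ in $C([0,t_1];H^2)$ as $\lambda\to\infty$. The rescaling preserves the $\dot H^s$ norm and does not increase the $H^s$ norm. The claim follows with $t=\lambda^{s-3/2}t_1$ and $\lambda$ large.
\end{rem}

\end{document}
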